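\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{corA}{Corollary 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{propA}{Proposition 1}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\gf}{\varphi}
\newcommand{\go}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Growth on tori and nilmanifolds]
{A power gain in the growth of Hamiltonian diffeomorphisms of tori and
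nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polterovich bounded the growth of the differential of a non-identical
Hamiltonian diffeomorphism from below by the symplectic filling
function of the manifold. On the torus $\TT^{2d}$ his bound is
$\sqrt n$. We show that the exponent in this bound is not optimal on
any symplectic torus, nor on any symplectic nilmanifold. The proof rests
on an estimate of the action spectrum in terms of the Lipschitz
constant. An example shows that for $d \ge 2$ no such estimate on
$\TT^{2d}$ can be linear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For a diffeomorphism $\gf$ of a closed connected Riemannian manifold $M$
put
\[
\Gamma(\gf) \,=\, \max_{x \in M}\,
\max\left( \|d_x\gf\|, \|d_x\gf^{-1}\| \right),
\qquad \Gamma_n(\gf) \,=\, \Gamma(\gf^n).
\]
Up to bounded factors, the {\it growth sequence} $\Gamma_n(\gf)$ is
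independent of the metric and invariant under conjugation. The problem
of finding restrictions on it goes back to D'Ambra and Gromov~\cite{DG}.

The basic restriction in the symplectic category is due to
Polterovich~\cite{P}. Let $(M,\go)$ be a closed symplectic manifold with
$\pi_2(M)=0$. Let $u(R)$ be the infimum, over all primitives of $\go$ on
the universal cover, of their uniform norm on the ball of radius $R$
around a base point. The {\it symplectic filling function} $v$ is the
inverse of $R \mapsto R\,u(R)$. By \cite[Theorem~1.4.A]{P}, every
non-identical Hamiltonian diffeomorphism $\gf$ satisfies
\begin{equation} \label{e:pol}
\Gamma_n(\gf) \,\ge\, c\, v(n)
\end{equation}
for some $c=c(\gf)>0$. If $u$ is bounded, this estimate is linear in $n$
and optimal. On the standard torus $\TT^{2d}$ it reads
$\Gamma_n(\gf) \ge c \sqrt n$. Polterovich and Sikorav~\cite{PS} replaced
$\sqrt n$ by $n$ on $\TT^2$ by a two-dimensional argument. For $d \ge 2$
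the exponent $1/2$ has, as far as we know, not been improved. The aim of
this paper is to decide whether it is the true one. It is not, and the
same holds for the exponent of \eqref{e:pol} on every nilmanifold.

We work with the following class of manifolds. Denote the lower central
series of a Lie algebra by $\fn^1 = \fn$, $\fn^{j+1} = [\fn,\fn^j]$. We
say that a closed connected symplectic manifold $(M,\go)$ is of {\it
nilpotent type of weight $s$} if there are a finite-dimensional real
nilpotent Lie algebra $\fn$, a central element
$\zeta \in \fn^s \setminus \fn^{s+1}$, and an $\fn$-valued $1$-form $\mu$
on $M$ such that
\begin{equation} \label{e:curv}
d\mu + \tfrac12 [\mu,\mu] \,=\, \go\, \zeta .
\end{equation}
Necessarily $s \ge 2$. Otherwise some linear form on $\fn$ would vanish
on $[\fn,\fn]$ but not on $\zeta$, and $\go$ would be exact. We shall see
in Lemma~\ref{l:hol} that $\go$ vanishes on $\pi_2(M)$.

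\medskip
\noindent
{\bf Examples.}
{\bf 1.} Assume that $\go = \sum \alpha_i \wedge \beta_i + d\eta$ with
closed $1$-forms $\alpha_i, \beta_i$. Take the Heisenberg algebra with
$[X_i,Y_i]=\zeta$ and
$\mu = \sum (\alpha_i X_i + \beta_i Y_i) + \eta \zeta$. Then $s=2$. This
covers every symplectic form on a torus or on a product of surfaces of
positive genus.

\smallskip
{\bf 2.} Let $M = \Lambda \backslash G$ be a nilmanifold with an
arbitrary symplectic form. By Nomizu's theorem~\cite{N},
$\go = B + d\eta$ with a closed left-invariant form $B$. Let $\fn$ be the
central extension of the Lie algebra of $G$ by $\RR\zeta$ with cocycle
$B$, and let $\mu$ be the sum of the Maurer--Cartan form of $G$ and
$\eta\zeta$. Then \eqref{e:curv} holds. The resulting weight $s$ depends
only on $[\go]$; for the Kodaira--Thurston manifold it is $3$. In the
simply connected group with Lie algebra $\fn$, the distance from $1$ to
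$\exp (R^s \zeta)$ is $O(R)$, see \cite{Gu}. Projecting a shortest path
we obtain a loop in $G$ of length $O(R)$ and of symplectic area
$\pm R^s + O(R)$. Hence $v(n) = O(n^{1/s})$. \hfill $\Diamond$

\medskip
Throughout we write $\dim M = 2d$ and
\[
\delta \,=\, \frac{1}{2d\,(8d)^d}\, .
\]

\begin{thmA}
Let $(M,\go)$ be of nilpotent type of weight $s$, and assume that
$c_1(M)$ vanishes on $\pi_2(M)$. For every non-identical Hamiltonian
diffeomorphism $\gf$ of $M$ there exists $c>0$ such that
\[
\Gamma_n(\gf) \,\ge\, c\, n^{1/(s-\delta)} \qquad \text{for all } n \ge 1 .
\]
\end{thmA}

In view of the examples we obtain

\begin{corA}
On every symplectic nilmanifold there exists $\kappa>0$ such that the
bound \eqref{e:pol} holds with $n^\kappa v(n)$ in place of $v(n)$. For
every symplectic form on $\TT^{2d}$, every non-identical Hamiltonian
diffeomorphism $\gf$ satisfies
$\Gamma_n(\gf) \ge c(\gf)\, n^{\frac12 + \frac{\delta}{4}}$ for all
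$n \ge 1$.
\end{corA}

Theorem~1 follows from an inequality for a single map. Let
$H \colon S^1 \times M \to \RR$ be a smooth function, where
$S^1 = \RR/\ZZ$. Define $X_t$ by $\iota_{X_t}\go = -dH_t$, and let
$\gf_H$ be the time-$1$-map of its flow. The action of a contractible
$1$-periodic orbit $x$ with spanning disc $D$ is
\[
\ca_H(x) \,=\, \int_D \go - \int_0^1 H_t(x(t))\,dt .
\]
We write $\width(H)$ for the diameter of the set of these actions.

\begin{thmB}
Let $(M,\go)$ be of nilpotent type of weight $s$, and fix a Riemannian
metric on $M$. There exists $C<\infty$ such that
\[
\width(H) \,\le\, C\, \Gamma(\gf_H)^{s-\delta} \qquad \text{for all } H .
\]
\end{thmB}

Our value of $\delta$ is very small, and we have not tried to optimize
it. The optimal gain, however, does tend to $0$ with the dimension.

\begin{propA}
Let $d \ge 2$. On the standard torus $\TT^{2d}$ there is a sequence of
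Hamiltonians $H_m$ such that $\Gamma(\gf_{H_m}) \to \infty$ and
\[
\width(H_m) \,\ge\, c\, \Gamma(\gf_{H_m})^{2-\frac1d}
\]
with $c>0$ independent of $m$.
\end{propA}

We stress that we do not prove linear growth. Polterovich
\cite[1.4.C]{P} asks whether linear growth can fail on a closed manifold
with $\pi_2=0$, and we do not answer this question, not even for $\TT^4$.
Proposition~1 shows that on $\TT^{2d}$ an inequality like that of
Theorem~2 cannot yield more than $n^{d/(2d-1)}$.

\medskip
The idea of playing the linear growth of action differences against the
size of the differential is taken from \cite{P}. The argument given there
bounds the width by $C\,\Gamma\, u(C\Gamma)$, which is of order
$\Gamma^2$ on a torus. Like \cite{P}, we use Floer homology only through
a theorem of Schwarz~\cite{S}. Gal and K\c{e}dra~\cite{GK} treated the
action as a function-valued cocycle, and the holonomy map of
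Section~\ref{s:hol} is a nilpotent variant of it, built from iterated
integrals as in \cite{C}. Pushing chains onto the skeleton of a fine grid
is a device of Federer and Fleming~\cite{FF}. What is new here is the
simultaneous use of the metric of $M$ and of its pull-back by $\gf_H$,
and the induction on the dimension in Section~\ref{s:top}.

\section{Outline of the proofs} \label{s:outline}

Consider the standard torus. Let $\gf = \gf_H$ and $\Gamma=\Gamma(\gf)$,
and let $w(x) = \gf(x)-x \in \RR^{2d}$ be the displacement of the lift of
$\gf$. Then $|w| = O(\Gamma)$. The actions of the contractible orbits are
values of a function $a \colon \TT^{2d} \to \RR$ with
\[
da \,=\, \tfrac12\, \go(w,dw) + \go(w,dx)
   \,=\, -\tfrac12\, \go(w,dw) + \go(w,d\gf) .
\]
Along a curve of bounded length, $a$ thus changes by the symplectic area
swept out by $w$, up to an error $O(\Gamma)$. This area is $O(\Gamma^2)$,
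which explains the exponent $1/2$. Along a curve whose {\it image under
$\gf$} has bounded length, $a$ changes by {\it minus} the area swept out
by $w$, with the same error. If $w$ traced the same path along a curve of
each kind, with the same end points, then the change of $a$ would be
$O(\Gamma)$.

There is no reason for this to happen, and we use instead a local form of
the observation. The map $P = (w/\Gamma,\, a/\Gamma^2)$ is uniformly
Lipschitz both for the flat metric and for its pull-back by $\gf$.
Consider a set of diameter $\rho$ in the first metric and a set of
diameter $\rho$ in the second. On the overlap of their images under $P$,
the coordinate $A=a/\Gamma^2$ is constant up to $O(\rho^2)$. This is
proved in Section~\ref{s:hol}, for all manifolds of nilpotent type.

A second order estimate of this kind does not by itself make a function
nearly constant, as Whitney's example~\cite{W} shows. Moreover, Lipschitz
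maps into higher-dimensional Heisenberg groups can be very
irregular~\cite{WY}. In Section~\ref{s:top} we therefore bring in
homology, which is the same for both metrics. Assume that $A$, together
with $k-1$ other functions of $P$, maps some $k$-chain with non-zero
degree over a cube. We push this chain onto a fine grid, once for each
metric. By the second order estimate, the two resulting chains are kept
apart by $P$ over some smaller cube. A homology between them is then a
$(k+1)$-chain of non-zero degree. If $A$ has a large oscillation, we can
start with $k=1$ and continue up to $k=d+1$. But a symplectic map expands
at most $d$ directions, so that $dP$ has rank at most $d$ up to an error
$O(1/\Gamma)$. This limits the size of the last cube, and hence the
oscillation of $A$.

For Proposition~1 we transport a thin tube once around a long loop. The
loop fills the torus evenly, while its lift to $\RR^{2d}$ is close to a
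large square.

\section{The holonomy map} \label{s:hol}

Let $(M,\go)$ be of nilpotent type of weight $s$, with data
$(\fn,\zeta,\mu)$. We may assume that the metric on $M$ is compatible
with $\go$. The singular values of a symplectic linear map then come in
reciprocal pairs. Fix $H$, denote its flow by $\gf^t$, and set
\[
\gf = \gf_H, \qquad \Gamma = \Gamma(\gf) \ge 1, \qquad \theta = 1/\Gamma .
\]
In this section, constants $C$ and the constants implicit in $O(\cdot)$
are independent of $H$.

\subsection{A formula for the differential}

Let $N$ be the simply connected Lie group with Lie algebra $\fn$. For
$x \in M$ define $p_t(x) \in N$ by $p_0(x)=1$ and
\[
p_t(x)^{-1}\, \partial_t p_t(x) \,=\,
\bigl( \mu(X_t) - H_t\, \zeta \bigr)(\gf^t(x)) ,
\]
and put $p = p_1 \colon M \to N$.

\begin{lemma} \label{l:hol}
{\rm (i)} The form $\go$ vanishes on $\pi_2(M)$, and
$p(x(0)) = \exp (\ca_H(x)\, \zeta)$ for every contractible $1$-periodic
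orbit $x$.

{\rm (ii)} $p^{-1}dp = \gf^*\mu - \Ad(p^{-1})\,\mu$.
\end{lemma}

\begin{proof}
(i) Let $D$ be a smooth map of the disc to $M$, and write
$D^*\go = d\beta$. By \eqref{e:curv}, the form $D^*\mu - \beta\zeta$ is
flat, and so its holonomy along the boundary is trivial. Since $\zeta$ is
central, the holonomy of $\mu$ along $\partial D$ is
$\exp (\zeta \int_D \go)$. The first claim follows by taking a constant
boundary, and the second by taking the boundary $x$.

(ii) On $M \times [0,1]$ set $f(x,t) = \gf^t(x)$ and
$h(x,t) = H_t(\gf^t(x))$. Then $f^*\go = \go + dh \wedge dt$. The form
$\Theta = f^*\mu - (h\,dt)\,\zeta$ therefore has curvature
$d\Theta + \frac12[\Theta,\Theta] = \go\zeta$, which has no
$dt$-component. Regard $p_t$ as a map $\hat p \colon M \times [0,1] \to N$.
The gauge transform
\[
\Theta' \,=\, \Ad(\hat p)\left( \Theta - \hat p^{-1} d\hat p \right)
\]
has the same curvature, because $\zeta$ is central, and
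$\Theta'(\partial_t)=0$. Inserting $\partial_t$ into the curvature shows
that $\Theta'$ is independent of $t$. Its restriction to $t=0$ is $\mu$,
and its restriction to $t=1$ is $\Ad(p)(\gf^*\mu - p^{-1}dp)$.
\end{proof}

Since $N$ is nilpotent and simply connected, $Z = \log p \colon M \to \fn$
is a smooth map. Consider the power series
\[
F(z) \,=\, \frac{z}{1-e^{-z}} \,=\, 1 + \frac z2 + \cdots .
\]
It satisfies $F(z)e^{-z} = F(-z)$ and
\begin{equation} \label{e:F}
F(z) - F(-z) \,=\, z .
\end{equation}
The formula for the differential of the exponential map reads
$dZ = F(\ad Z)\, p^{-1}dp$. Together with Lemma~\ref{l:hol}\,(ii) it
gives
\begin{equation} \label{e:dZ}
dZ \,=\, F(\ad Z)\, \gf^*\mu \,-\, F(-\ad Z)\, \mu .
\end{equation}

\subsection{Rescaling}

For the proof of Theorem~2 we can assume that $H$ has a contractible
$1$-periodic orbit. Adding a constant to $H$, we arrange that its action
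is $0$. Then $Z(x_0)=0$ for some $x_0 \in M$.

Choose subspaces $V_j$ with $\fn^j = V_j \oplus \fn^{j+1}$ and
$\zeta \in V_s$, and a scalar product on $\fn$ for which the $V_j$ are
mutually orthogonal and $|\zeta|=1$. Let $\pi_j$ be the projection to
$V_j$, and let $\Delta = \sum_j \theta^j \pi_j$. We define
\[
P = \Delta Z, \qquad U = \pi_1 P, \qquad A = \langle \zeta, P \rangle .
\]
By Lemma~\ref{l:hol}\,(i),
\begin{equation} \label{e:width}
\width(H) \,\le\, \Gamma^s \osc A ,
\end{equation}
where $\osc A = \max A - \min A$.

Besides the given metric $|\xi|_0 = |\xi|$ on $M$ we use the metric
$|\xi|_1 = |d\gf\, \xi|$. The two norms differ at most by the factor
$\Gamma$. We denote the associated distances by $\dist_0$ and $\dist_1$.

\begin{proposition} \label{p:P}
There exists $K \ge 1$, independent of $H$, with the following
properties.
\begin{itemize}
\item[(P1)] The map $P$ is $K$-Lipschitz for $\dist_0$ and for $\dist_1$.
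\item[(P2)] Every tangent space of $M$ contains a $d$-dimensional
subspace on which $|dP(\xi)| \le K \theta\, |\xi|_0$.
\item[(P3)] If $\theta \le \rho \le 1$ and $x,y,x',y' \in M$ satisfy
\begin{align*}
\dist_0(x,y) &\le \rho, & |P(x)-P(x')| &\le \rho^2, \\
\dist_1(x',y') &\le \rho, & |P(y)-P(y')| &\le \rho^2,
\end{align*}
then $|A(x)-A(y)| \le K \rho^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $[X,Y]_\theta = \Delta [\Delta^{-1}X, \Delta^{-1}Y]$. If $X \in V_i$
and $Y \in V_j$, then $[X,Y] \in \fn^{i+j}$, and so
\[
[X,Y]_\theta \in \fn^{i+j}, \qquad |[X,Y]_\theta| \le C\, |X|\,|Y| .
\]
Let $T_x = [P(x), \cdot\,]_\theta$, $\alpha = \Delta\, \gf^*\mu$ and
$\beta = \Delta \mu$. Applying $\Delta$ to \eqref{e:dZ} we find
\begin{equation} \label{e:dP}
dP \,=\, F(T)\,\alpha - F(-T)\,\beta .
\end{equation}
As $T$ is nilpotent, $F(\pm T)$ are polynomials in $T$ of bounded degree.
As $T$ takes values in $\fn^2$, we have $dU = \pi_1\alpha - \pi_1\beta$.
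Moreover,
\begin{equation} \label{e:ab}
|\pi_j \alpha(\xi)| \le C \theta^j |\xi|_1, \qquad
|\pi_j \beta(\xi)| \le C \theta^j |\xi|_0 .
\end{equation}
In particular, $\alpha$ and $\beta$ are bounded by $C$ in both metrics.

We first show that $|P| \le C$. The $V_j$-component of the right hand
side of \eqref{e:dP} involves only those $\pi_i P$ with $i<j$. If these
are bounded, then $\pi_j P$ has bounded differential for the metric
$|\cdot|_0$. Since $P(x_0)=0$, it is bounded too, and the claim follows
by induction on $j$.

Now \eqref{e:dP} and \eqref{e:ab} give
\[
|dP(\xi)| \,\le\, C \theta \left( |\xi|_0 + |\xi|_1 \right) .
\]
This implies (P1). It also implies (P2), because $d\gf$ has at least $d$
singular values $\le 1$, so that $|\xi|_1 \le |\xi|_0$ on a
$d$-dimensional subspace.

We turn to (P3). Measured in $|\cdot|_0$, the estimates \eqref{e:ab} show
that $\beta = O(\theta)$ and $\alpha = dU + O(\theta)$. Measured in
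$|\cdot|_1$, they show that $\alpha = O(\theta)$ and
$-\beta = dU + O(\theta)$. Hence
\begin{align*}
dP(\xi) &= F(T)\, dU(\xi) + O(\theta\, |\xi|_0), \\
dP(\xi) &= F(-T)\, dU(\xi) + O(\theta\, |\xi|_1) .
\end{align*}
We integrate the first identity along a shortest path from $x$ to $y$ for
$\dist_0$, and the second along a shortest path from $x'$ to $y'$ for
$\dist_1$. By (P1), along either path $T$ varies by $O(\rho)$, and the
image of the path under $U$ has length $O(\rho)$. Since
$\theta \le \rho$, we obtain
\begin{align*}
P(y)-P(x) &= F(T_x) \bigl( U(y)-U(x) \bigr) + O(\rho^2), \\
P(y')-P(x') &= F(-T_{x'}) \bigl( U(y')-U(x') \bigr) + O(\rho^2) .
\end{align*}
In the second line we can replace $x',y'$ by $x,y$ at the cost of another
error $O(\rho^2)$. Set $Y = U(y)-U(x) \in V_1$. Subtracting the two lines
and using \eqref{e:F}, we see that $T_x Y = O(\rho^2)$. Since $F(0)=1$,
the first line now becomes
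\[
P(y) - P(x) \,=\, Y + O(\rho^2) .
\]
Finally $\langle \zeta, Y \rangle = 0$, because $s \ge 2$.
\end{proof}

\section{Proof of Theorems 1 and 2} \label{s:top}

The main step is the following statement. Its proof uses nothing about
$P$ and $A = \langle \zeta,P \rangle$ except (P1), (P2) and (P3).

\begin{proposition} \label{p:osc}
$\osc A \le C\, \theta^\delta$.
\end{proposition}

From now on, constants $C$ depend only on $K$ and on the Riemannian
manifold $M$. Chains are singular chains with integer coefficients.

\subsection{Essential cubes}

A {\it cube of radius $\eps$} in $\RR^k$ is a translate of
$[-\eps,\eps]^k$, and we measure distances in $\RR^k$ by the maximum
norm. A map $\Phi \colon M \to \RR^k$ is {\it admissible} if
\[
\Phi \,=\, (A,\, \psi_2 \circ P, \dots, \psi_k \circ P)
\]
with $1$-Lipschitz functions $\psi_j \colon \fn \to \RR$. In this case
\begin{equation} \label{e:Phi}
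\|\Phi(x)-\Phi(y)\| \,\le\, |P(x)-P(y)| \,\le\, K \dist_i(x,y),
\qquad i=0,1 .
\end{equation}
For $0<\eps \le 1$ we consider the following property.
\begin{itemize}
\item[$E(k,\eps)$:] There are an admissible map $\Phi \colon M \to \RR^k$,
a cube $Q \subset \RR^k$ of radius $\eps$ and a $k$-chain $b$ in $M$ such
that $\Phi$ maps the support of $\partial b$ to $\RR^k \setminus Q$ and
\[
\Phi_* b \neq 0 \quad \text{in } \,
H_k(\RR^k, \RR^k \setminus Q) \cong \ZZ .
\]
\end{itemize}
We call this integer the degree. It does not change if $Q$ is replaced by
a smaller cube or by a point of $Q$.

Take a smooth triangulation of $M$, cut each simplex into cubes at the
barycentres of its faces, and subdivide these cubes uniformly. For every
$r \in (0,1]$ we obtain in this way a cell decomposition $\ck_r$ of $M$
with the following properties. It has at most $Cr^{-2d}$ cells, all of
$\dist_0$-diameter at most $r$. Every $k$-cell is the image of $[0,r]^k$
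under a smooth $C$-Lipschitz map. For $k \le 2d$, the $k$-skeleton is the
union of the closed $k$-cells. The decomposition $\gf^{-1}(\ck_r)$ has
the same properties with respect to $\dist_1$.

Assume that $E(k,\eps)$ holds with data $\Phi, Q, b$, where $k \le d+1$.
Let $Q'$ be the cube of radius $\eps/2$ concentric with $Q$, and set
\[
O = \Phi^{-1}(\RR^k \setminus Q'), \qquad r = \frac{\eps}{4K} .
\]
Let $S_0$ be the $k$-skeleton of $\ck_r$, and let $S_1 = \gf^{-1}(S_0)$.

\begin{lemma} \label{l:skeleton}
For $i=0,1$, the class of $b$ in $H_k(M,O)$ is represented by a relative
cycle $b_i$ supported in $S_i \cup O$.
\end{lemma}

\begin{proof}
Let $L_i$ be the union of those closed cells of $\ck_r$, for $i=0$, or of
$\gf^{-1}(\ck_r)$, for $i=1$, which meet $\Phi^{-1}(\RR^k \setminus Q)$.
This is a subcomplex containing the support of $\partial b$. By
\eqref{e:Phi}, the image of a cell under $\Phi$ has diameter at most
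$\eps/4$, and so $L_i \subset O$. By cellular homology, the map
$H_k(S_i \cup L_i, L_i) \to H_k(M,L_i)$ is onto.
\end{proof}

We have no bound on the multiplicities of $b_0$ and $b_1$. Only the size
of their supports will be used.

\subsection{Raising the dimension}

\begin{lemma} \label{l:step}
There exists $c_0 \in (0,1)$, depending only on $K$ and $M$, such that
the following holds. Let $1 \le k \le d$ and $0 < \eps \le 1$, put
$\rho = c_0\, \eps^{4d}$, and assume that $\theta \le \rho$. Then
$E(k,\eps)$ implies $E(k+1, \rho^2/3)$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{l:skeleton} and set
$\eps' = \rho^2/3$. We take $c_0 \le 1/(10K)$, so that $\rho \le r$ and
$\rho \le \eps/10$.

\smallskip
\noindent
{\bf Step 1.} {\it There is a cube $Q'' \subset Q'$ of radius $\eps'$
such that}
\begin{equation} \label{e:sep}
x \in S_0, \;\; \Phi(x) \in Q'', \;\; x' \in S_1
\quad \Longrightarrow \quad |P(x)-P(x')| > \rho^2 .
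\end{equation}

Cover $S_i$ by subsets of $\dist_i$-diameter at most $\rho$, which we
call $i$-pieces. This can be done with a total of at most
\[
C\, r^{-2d} (r/\rho)^k \,\le\, C\, \eps^{-2d} (\eps/\rho)^k
\]
pieces of the two kinds. The cube $Q'$ contains at least
$(\eps/10\rho)^k$ pairwise disjoint cubes of radius $2\rho$. By
\eqref{e:Phi}, the image of a piece under $\Phi$ meets at most $C$ of
them. One of these cubes, say $R$, is therefore met by the images of at
most
\[
L \,=\, C_1\, \eps^{-2d}
\]
pieces. The constant $C_1$ does not depend on $c_0$.

For a $0$-piece $\sigma$ and a $1$-piece $\sigma'$ whose images both meet
$R$, consider the set
\[
I(\sigma,\sigma') \,=\, \left\{ A(x) \mid x \in \sigma, \;
|P(x)-P(x')| \le \rho^2 \text{ for some } x' \in \sigma' \right\} .
\]
By (P3) it has diameter at most $K\rho^2$. The set of real numbers at
distance at most $\eps'$ from one of these sets thus has measure at most
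\[
L^2 (K+1) \rho^2 \,=\, C_1^2 (K+1)\, c_0\, \rho .
\]
We fix $c_0$ so small that this is less than $\rho$. Let
$(z_1,\dots,z_k)$ be the centre of $R$. We then find $z$ with
$|z-z_1| \le \rho/2$ whose distance from every $I(\sigma,\sigma')$
exceeds $\eps'$. Let $Q''$ be the cube of radius $\eps'$ centred at
$(z,z_2,\dots,z_k)$. Its points lie within distance $\rho$ of the centre
of $R$.

Suppose that $x,x'$ violate \eqref{e:sep}. By \eqref{e:Phi}, both
$\Phi(x)$ and $\Phi(x')$ lie in $R$. Hence $A(x)$ belongs to one of the
sets $I(\sigma,\sigma')$. Since $|A(x)-z| \le \eps'$, this contradicts
the choice of $z$.

\smallskip
\noindent
{\bf Step 2.} {\it Construction of the next cube.}
Let $\psi \colon \fn \to \RR$ be the distance to the compact set
$P(S_1)$. We define
\[
\Phi^+ = (\Phi,\, \psi \circ P), \qquad Q^+ = Q'' \times [\eps', 3\eps'] .
\]
Then $\Phi^+$ is admissible, and $Q^+$ is a cube of radius $\eps'$ in
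$\RR^{k+1}$. By construction and by \eqref{e:sep},
\begin{equation} \label{e:psi}
\psi \circ P = 0 \;\text{ on } S_1, \qquad
\psi \circ P > 3\eps' \;\text{ on } S_0 \cap \Phi^{-1}(Q'') .
\end{equation}
The cycles $b_0$ and $b_1$ represent the same class in $H_k(M,O)$. There
are thus a $(k+1)$-chain $b^+$ in $M$ and a $k$-chain $e$ in $O$ with
\[
\partial b^+ \,=\, b_0 - b_1 - e .
\]
The support of $\partial b^+$ lies in $S_0 \cup S_1 \cup O$. By
\eqref{e:psi}, the image of this set under $\Phi^+$ misses $Q^+$.

It remains to see that $\Phi^+_* b^+$ has non-zero degree. Collapsing the
complement of the interior of $Q''$ to a point $*$ gives a map $q$ from
$\RR^k$ to a $k$-sphere $\Sigma$. Define
$g \colon \RR^{k+1} \setminus Q^+ \to \Sigma$ by
\[
g(y,\tau) \,=\,
\begin{cases}
q(y) & \text{if } \tau \ge 2\eps', \\
*    & \text{if } \tau \le 2\eps' .
\end{cases}
\]
This map is well defined and continuous, since $(y,2\eps') \notin Q^+$
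implies $y \notin Q''$. By \eqref{e:psi}, the map $g \circ \Phi^+$ agrees
with $q \circ \Phi$ on $S_0 \cup O$ and equals $*$ on $S_1 \cup O$.
Therefore
\[
(g \circ \Phi^+)_*\, \partial b^+ \,=\, (q \circ \Phi)_*\, b_0
\quad \text{in } H_k(\Sigma,*) \cong \ZZ .
\]
The right hand side is the degree of $\Phi_* b$, which is not zero. The
cycle $\Phi^+_* \partial b^+$ is thus non-trivial in
$H_k(\RR^{k+1} \setminus Q^+)$, and so $\Phi^+_* b^+$ is non-trivial in
$H_{k+1}(\RR^{k+1}, \RR^{k+1} \setminus Q^+)$.
\end{proof}

\begin{lemma} \label{l:end}
If $E(d+1,\eps)$ holds, then $\eps^{2d} \le C \theta$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:skeleton} with $k=d+1$. Since $\Phi_* b_0$ has
non-zero degree over every point of $Q'$, and since $\Phi(O)$ misses
$Q'$, we have $Q' \subset \Phi(S_0)$.

A $(d+1)$-dimensional subspace of a tangent space of $M$ meets the
subspace in (P2) in at least a line. By (P1) and (P2), the Jacobian of
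$P$ on such a subspace is at most $K^{d+1}\theta$. The $(d+1)$-volume of
$S_0$ is at most $Cr^{d+1-2d}$. Since $\Phi$ is the composition of $P$
with a $C$-Lipschitz map, the area formula yields
\[
\eps^{d+1} \,=\, \operatorname{vol} Q' \,\le\, C\, \theta\, r^{d+1-2d}
\,\le\, C\, \theta\, \eps^{d+1-2d} . \qedhere
\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{p:osc}]
We can assume that $\osc A>0$. Put
\[
\eps_1 \,=\, \frac{\osc A}{4 + K \diam M}, \qquad
\eps_{k+1} \,=\, \tfrac13 \left( c_0\, \eps_k^{4d} \right)^2 .
\]
By (P1) we have $\eps_1 \le 1$, so the sequence is decreasing. The
interior of the range of $A$ contains a closed interval of radius
$\eps_1$. A path from a minimum to a maximum of $A$ therefore shows that
$E(1,\eps_1)$ holds.

If $\theta \le c_0\,\eps_k^{4d}$ for $k=1,\dots,d$, then
Lemma~\ref{l:step} gives $E(d+1,\eps_{d+1})$, and Lemma~\ref{l:end} gives
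\begin{equation} \label{e:last}
\eps_{d+1}^{2d} \,\le\, C\theta .
\end{equation}
Otherwise $\eps_{d+1} \le \eps_{k+1} \le c_0\,\eps_k^{4d} < \theta$ for
some $k \le d$, and \eqref{e:last} holds as well. Now $\eps_{d+1}$ is a
fixed positive multiple of $\eps_1^{(8d)^d}$. Hence
$\eps_1 \le C\theta^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
By \eqref{e:width} and Proposition~\ref{p:osc},
\[
\width(H) \,\le\, C\, \Gamma^s \theta^\delta \,=\, C\, \Gamma^{s-\delta} .
\qedhere
\]
\end{proof}

The remaining ingredient is the following result of Schwarz~\cite{S}. For
$\pi_2(M)=0$ see also \cite[Theorem~2.1.C and Remark~2.1.D]{P}.

\begin{theorem} \label{t:schwarz}
Let $(M,\go)$ be a closed connected symplectic manifold such that $\go$
and $c_1(M)$ vanish on $\pi_2(M)$. If $\gf_H$ is not the identity, then
$H$ has two contractible $1$-periodic orbits of different action.
\end{theorem}

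\begin{proof}[Proof of Theorem~1]
Write $\gf = \gf_H$ with $H \colon S^1 \times M \to \RR$. By
Lemma~\ref{l:hol}\,(i) and Theorem~\ref{t:schwarz}, $\width(H)>0$. The
function $H^{(n)}(t,x) = nH(nt,x)$ generates $\gf^n$. The $n$-fold cover
of a contractible $1$-periodic orbit $x$ of $H$ is an orbit of $H^{(n)}$
of action $n\ca_H(x)$. Theorem~2 thus yields
\[
n \width(H) \,\le\, \width \bigl( H^{(n)} \bigr)
\,\le\, C\, \Gamma_n(\gf)^{s-\delta} . \qedhere
\]
\end{proof}

\section{Proof of Proposition 1} \label{s:example}

Let $m \ge 4$ be even. We work on the large torus
$\TT_m = \RR^{2d}/m\ZZ^{2d}$ with $\go = d\lambda$,
$\lambda = \sum p_i\,dq_i$, and rescale at the end. In this section all
constants depend only on $d$.

\subsection{A loop of large area}

\begin{lemma} \label{l:loop}
For large $m$ there is a closed edge path $\gamma_0$ in the lattice
$\ZZ^{2d}$ which has length $m^{2d}$, projects to a simple closed curve
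in $\TT_m$, and satisfies
$\bigl| \int_{\gamma_0} \lambda \bigr| \ge c\, m^{4d}$.
\end{lemma}

\begin{proof}
Write points of $\RR^{2d}$ as $(q_1,p_1,z)$ with $z \in \RR^{2d-2}$.
Since $m$ is even and $2d-2 \ge 2$, the grid $\{0,\dots,m-1\}^{2d-2}$ has
a closed edge path $z_1, \dots, z_{4k}, z_{4k+1}=z_1$ visiting each
vertex once. Here $4k = m^{2d-2}$.

Let $W_0$ be the edge path in $\ZZ^2$ formed by $m$ blocks of $m-1$ steps
to the right, with one step upwards between consecutive blocks. Modulo
$m$, it visits each point of $(\ZZ/m)^2$ exactly once, wherever it
starts. Its displacement is $v_0 = (m(m-1), m-1)$. For $i=1,2,3$ let
$W_i$ and $v_i$ be obtained from $W_0$ and $v_0$ by rotation through
$i\pi/2$.

Start at $(0,0,z_1)$. For $j = 1,\dots,4k$, first follow $W_i$ in the
plane $\{z=z_j\}$, where $i = \lfloor (j-1)/k \rfloor$, and then step from
$z_j$ to $z_{j+1}$. The resulting path $\gamma_0$ is closed, because
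$v_0+v_1+v_2+v_3=0$. Modulo $m$ it visits each point of $(\ZZ/m)^{2d}$
exactly once.

If we replace each copy of $W_i$ by its chord, the projection of
$\gamma_0$ to the $(q_1,p_1)$-plane becomes a square of side $k|v_0|$.
Each of the $4k$ replacements changes the enclosed area by $O(m^4)$. The
$z$-coordinates contribute $O(km)$ to the integral of $\lambda$. Hence
\[
\Bigl| \int_{\gamma_0} \lambda \Bigr| \,\ge\, k^2 |v_0|^2 - C k\, m^4 .
\]
The first term has order $m^{4d}$ and the second has order $m^{2d+2}$.
The lemma follows, since $d \ge 2$.
\end{proof}

Round off each corner of $\gamma_0$ inside the ball of radius $1/10$
around it, always using the same smooth model. We obtain a smooth
embedded contractible loop $\gamma \colon \RR/\ell\ZZ \to \TT_m$,
parametrized by arc length, with $\ell \le Cm^{2d}$. Each derivative of
$\gamma$ is bounded independently of $m$, and $\gamma$ has an embedded
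tubular neighbourhood whose radius is independent of $m$. The integral of
$\lambda$ over the lift has changed by $O(m^{2d})$ only.

\subsection{End of the proof}

We need symplectic coordinates near $\gamma$ with uniform bounds. Let $J$
be the standard complex structure compatible with $\go$. Transport a
unitary frame of the complex orthogonal complement of $\dot\gamma$ along
$\gamma$ by the induced connection. Write its holonomy as $\exp \xi$ with
$|\xi| \le C$, and multiply the frame at $\gamma(\sigma)$ by
$\exp(-\sigma\xi/\ell)$. This gives a smooth periodic unitary frame
$\dot\gamma, e_2, \dots, e_d$ with uniformly bounded derivatives. The map
\[
(\sigma,\tau,w) \,\mapsto\,
\gamma(\sigma) + \tau J\dot\gamma(\sigma) + \sum_{j=2}^d w_j\, e_j(\sigma),
\qquad
(\sigma,\tau,w) \in \RR/\ell\ZZ \times \RR \times \mathbb{C}^{d-1},
\]
embeds a tube of uniform radius around the core $\{\tau=0,\, w=0\}$. At
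the points of the core, the pull-back of $\go$ agrees with
$\go_0 = d\sigma \wedge d\tau + \go_{\mathrm{std}}(w)$. The radial
homotopy in $(\tau,w)$ provides a primitive of the difference of these
two forms. It vanishes to second order on the core and has uniformly
bounded derivatives. Moser's argument \cite[Section~3.2]{MS} therefore
yields $r_0>0$, independent of $m$, and a symplectic embedding
\[
\Psi \colon \left( \left\{ \tau^2 + |w|^2 < r_0^2 \right\}, \go_0 \right)
\,\to\, \TT_m
\]
with $\Psi(\sigma,0,0) = \gamma(\sigma)$ and $\|d\Psi^{\pm1}\| \le C$.

Fix a smooth function $\chi$ which equals $1$ near $0$ and vanishes on
$[r_0^2/2,\infty)$. Let $G$ be the function on $\TT_m$ which equals
\[
\tau\, \chi \bigl( \tau^2 + |w|^2 \bigr)
\]
in the coordinates $\Psi$ and vanishes elsewhere. Its flow preserves
$\tau$ and $|w|$. It shifts $\sigma$ and rotates $w$ at speeds which are
fixed smooth functions of $(\tau,|w|^2)$. The differential of its
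time-$t$-map is thus bounded by $C(1+|t|)$, and so
\[
\Gamma(\gf_{\ell G}) \,\le\, C m^{2d} .
\]
On the core, $G$ vanishes and the flow has unit speed. The loop $\gamma$,
suitably oriented and parametrized, is hence a contractible $1$-periodic
orbit of $\ell G$, and its action is the symplectic area it encloses. The
constant orbits outside the support of $G$ have action $0$. By
Lemma~\ref{l:loop}, $\width(\ell G) \ge c\,m^{4d}$ for large $m$.

Finally, define $H_m(x) = m^{-2}\, \ell\, G(mx)$ on $\RR^{2d}/\ZZ^{2d}$.
This rescaling does not change $\Gamma$ and divides actions by $m^2$.
Consequently,
\[
\width(H_m) \,\ge\, c\, m^{4d-2} \,=\, c \left( m^{2d} \right)^{2-\frac1d}
\,\ge\, c'\, \Gamma(\gf_{H_m})^{2-\frac1d} .
\]
Since $\width(H_m) \to \infty$, Theorem~2 shows that
$\Gamma(\gf_{H_m}) \to \infty$. This proves Proposition~1.
\hfill $\Box$

\begin{question}
{\rm Does Theorem~2 hold on $\TT^{2d}$ with the exponent $2-\frac1d$?
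This would give $\Gamma_n(\gf) \ge c\, n^{2/3}$ for all non-identical
Hamiltonian diffeomorphisms of $\TT^4$.}
\end{question}

\end{document}
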